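\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\clW}{\mathring{W}}
\newcommand{\clI}{\mathring{I}}
\newcommand{\HW}{\mathrm{H}\mathring{W}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fac}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke group algebras at roots of unity]{Hecke group algebras and affine Hecke algebras\\ at roots of unity and unequal parameters}
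\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hivert, Schilling, and Thi\'ery showed that the level $0$ representation maps an affine Hecke algebra onto the Hecke group algebra of the finite Weyl group, unless perhaps $q$ is a root of unity of small order. We determine exactly when this morphism is surjective. With one parameter and over any field, the condition is that $q^k\neq1$ for $1\le k\le h$, where $h$ is the Coxeter number. With unequal, possibly vanishing, parameters in any commutative ring, and for extended algebras as well, it is the invertibility of an explicit product over the positive roots.

We further determine the roots of unity at which the simple modules of the Hecke group algebra stay simple and distinct, and those at which some other morphism is surjective. In rank at least $2$, both properties gain the order $h-1$ outside type $A$, and the second also gains the order $4$ in type $\widetilde C_2$.
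\end{abstract}

\maketitle

\section{Introduction}

The Hecke group algebra $\HW$ of a finite Weyl group $\clW$ of rank $n$ is generated by the right regular actions of $\clW$ and of its $0$-Hecke monoid. Hivert and Thi\'ery~\cite{HT} introduced it and showed that it has $2^n$ simple modules $S_J$, with bases indexed by descent classes. Descent classes also govern the representations of the affine Hecke algebra $\mathrm H(W)(q)$ at its principal central character. Hivert, Schilling, and Thi\'ery~\cite{HST} explained this by means of the level $0$ morphism
\[
\cl:\mathrm H(W)(q)\longrightarrow\HW,\qquad T_i\longmapsto(1-q)\pi_i+q\,s_i\,.
\]
Their main theorem \cite[Theorem~5.1]{HST} says that, over $\mathbb C$, this morphism is surjective except at $q=1$ and possibly at roots of unity of order at most $2\height(\theta^\vee)$. In simply laced types this bound is $2h-2$, where $h$ is the Coxeter number of $\clW$. They ask for the exact set of exceptions \cite[Problem~5.2]{HST}, and leave unequal parameters aside.

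The purpose of this paper is to settle both matters. For a single parameter the answer reads as follows.

\begin{theorem}\label{thm.equal}
Let $W$ be an irreducible affine Weyl group and $q$ an element of any field. Then $\cl:\mathrm H(W)(q)\to\HW$ is surjective if and only if $q^k\ne1$ for all $k=1,\dots,h$.
\end{theorem}

In type $\widetilde E_8$, for instance, every order up to $30$ is an exception, including those which divide no degree of $\clW$. Theorem~\ref{thm.equal} is a special case of our main result, Theorem~\ref{thm.main}. It gives a necessary and sufficient condition for arbitrary parameters in an arbitrary commutative ring.

Surjectivity has two consequences which motivated~\cite{HST}: the $S_J$ are distinct simple modules for $\mathrm H(W)(q)$, and $\HW$ is a quotient of $\mathrm H(W)(q)$. Each turns out to hold in a slightly larger range, which we also determine.

\begin{theorem}\label{thm.beyond}
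Let $n\ge2$, and let $q$ have finite order $k\le h$ in an algebraically closed field.
\begin{enumerate}
\item The $S_J$, viewed as $\mathrm H(W)(q)$-modules through $\cl$, are simple and pairwise non-isomorphic if and only if $k=h-1$ and $W$ is not of type $\widetilde A_n$.
\item The algebra $\HW$ is isomorphic to a quotient of $\mathrm H(W)(q)$ if and only if either $k=h-1$ and $W$ is not of type $\widetilde A_n$, or $k=4$ and $W$ is of type $\widetilde C_2$.
\end{enumerate}
\end{theorem}

From~\cite{HST} we take the transitivity of the level $0$ action, the identification of the level $0$ representation with a principal series, and the idea of diagonalizing it with intertwiners as in Ram~\cite{Ram03}. Vanishing parameters are handled with integral Bernstein elements, as in Vign\'eras~\cite{Vig}. Problem~5.2 of~\cite{HST} was taken up in Borie's thesis~\cite{Borie}. We have not been able to consult it, and the complex case of Theorem~\ref{thm.equal} may overlap with results or conjectures there. In rank two, the composition factors of principal series were computed by Ram~\cite{Ram02} and, at roots of unity, by Davis~\cite{Davis}. Our proof of Lemma~\ref{lem.simple} adapts one of their arguments. The threshold $h$ also appears in the modular local Langlands correspondence: see Dat~\cite{Dat} for order exactly $h$ in type $A$, and Funck~\cite{Funck} for order greater than $h$.

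Sections~\ref{sec.hga} and~\ref{sec.affine} collect the background. In Section~\ref{sec.main} we state the general criterion and reduce it to two statements over fields, which are proved in Sections~\ref{sec.onto} and~\ref{sec.notonto}. Section~\ref{sec.beyond} is devoted to Theorem~\ref{thm.beyond}.

\section{Weyl groups and Hecke group algebras}\label{sec.hga}

\subsection{Roots and chambers}
Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_i$, $i\in\clI:=\{1,\dots,n\}$, highest root $\theta$, and Weyl group $\clW$ with longest element $w_0$. Let $Q^\vee$ be the coroot lattice. The affine Weyl group $W=Q^\vee\rtimes\clW$ has Coxeter generators $s_i$, $i\in I:=\{0,\dots,n\}$, with $s_0=t_{\theta^\vee}s_\theta$. By \cite[Section~3.3]{HST}, nothing is lost by using this untwisted realization. We set $\alpha_0:=-\theta$, and read $s_0$ as $s_\theta$ whenever it multiplies an element of $\clW$.

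Identify elements of $\clW$ with chambers. For $\gamma\in\Phi$ and $x\in\clW$, put
\[
X_\gamma:=\{x\in\clW\mid x^{-1}\gamma>0\},\qquad \Asc(x):=\{j\in\clI\mid x\in X_{\alpha_j}\}.
\]
Thus $X_\gamma$ is a half-space, and $\Asc(x)$ is the complement of the left descent set. For $i\in\clI$, the step from $x$ to $xs_i$ leaves $X_{x\alpha_i}$ and crosses no other wall. A minimal gallery crosses each wall at most once.

\subsection{Hecke group algebras}
Let $\KK$ be a commutative ring and $V:=\KK\clW$. All operators act on the right. For $i\in I$, set
\[
x.s_i:=xs_i,\qquad x.\pi_i:=\begin{cases}xs_i&\text{if }x\alpha_i>0,\\ x&\text{otherwise.}\end{cases}
\]
The \emph{Hecke group algebra} $\HW\subset\End(V)$ is generated by the $s_i$ and $\pi_i$ for $i\in\clI$. It contains $\pi_0$, which is conjugate under $\clW$ to one of the other $\pi_i$. It also contains the operator $\pi_{w_0}$ sending every $x$ to $w_0$. We shall use the following result.

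\begin{theorem}[{\cite[Theorem~4.2]{HST}}]\label{thm.trans}
For all $x,y\in\clW$ there are $i_1,\dots,i_r\in I$ such that $x.\pi_{i_1}\cdots\pi_{i_r}=y$.
\end{theorem}

For $J\subset\clI$, let $\clW_J$ and $\Phi_J$ be the parabolic subgroup and subsystem. Put $\epsilon_J:=\sum_{u\in\clW_J}(-1)^{\ell(u)}u$ and $V_J:=\epsilon_JV$. The vectors $\epsilon_Jx$ with $J\subset\Asc(x)$ form a basis of $V_J$. For all $x\in\clW$ and $i\in I$,
\begin{equation}\label{eq.VJ}
(\epsilon_Jx).\pi_i=\begin{cases}\epsilon_J\,(x.\pi_i)&\text{if }x\alpha_i\notin\Phi_J,\\0&\text{if }x\alpha_i\in\Phi_J.\end{cases}
\end{equation}
Indeed, in the first case the sign of $ux\alpha_i$ does not depend on $u\in\clW_J$, and in the second the terms $ux$ and $uxs_i$ cancel. Hence $V_J$ is an $\HW$-submodule. Set
\[
S_J:=V_J\Big/\sum_{J'\supsetneq J}V_{J'},\qquad D:=\#\{(x,y)\in\clW^2\mid\Asc(x)\subset\Asc(y)\}.
\]

\section{Affine Hecke algebras and their level $0$ representations}\label{sec.affine}

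\subsection{The level $0$ morphism}
Fix a lattice $L$ between $Q^\vee$ and the coweight lattice, and write $L\rtimes\clW=W\rtimes\Omega$, where $\Omega$ consists of the elements of length $0$. Choose $a_i,b_i\in\KK$ for $i\in I$, depending only on the conjugacy class of $s_i$ in $L\rtimes\clW$. The affine Hecke algebra $H$ is generated by $\Omega$ and the $T_i$, $i\in I$. The relations are the braid relations, $(T_i-a_i)(T_i+b_i)=0$, and $\omega T_i\omega^{-1}=T_{\omega(i)}$. The algebra $\mathrm H(W)(q)$ is the case $L=Q^\vee$, $a_i=1$, $b_i=q$. The two eigenvalues used in~\cite{HST} are our $-b_i$ and $a_i$.

The morphism $\cl:H\to\HW$ sends $\omega$ to right multiplication by its linear part, and $T_i$ to $(a_i-b_i)\pi_i+b_is_i$. Explicitly,
\begin{equation}\label{eq.T}
x.T_i=\begin{cases}a_i\,xs_i&\text{if }x\alpha_i>0,\\ b_i\,xs_i+(a_i-b_i)\,x&\text{otherwise.}\end{cases}
\end{equation}
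The braid relations hold because, for generic parameters, \eqref{eq.T} is a rescaled regular representation of the dihedral Hecke algebra on each coset $x\ip{s_i,s_j}$.

\begin{remark}\label{rem.sym}
Put $T_i':=T_i-a_i+b_i$. Left multiplication by $w_0$ conjugates $\pi_i$ to $1+s_i-\pi_i$. It conjugates $\cl(T_i')$ to the operator~\eqref{eq.T} with $a_i$ and $b_i$ exchanged. So exchanging all the $a_i$ with the $b_i$ does not affect surjectivity.
\end{remark}

\begin{lemma}\label{lem.cyclic}
If all the $a_i$ are invertible, each vector $\epsilon_Jx$ generates the $H$-module $V_J$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm.trans}, it suffices to obtain $\epsilon_Jxs_i$ from $\epsilon_Jx$ when $x\alpha_i>0$. If $x\alpha_i\in\Phi_J$, these two vectors are opposite. Otherwise $(\epsilon_Jx).T_i=a_i\,\epsilon_Jxs_i$ by~\eqref{eq.VJ}.
\end{proof}

Call a root $\beta$ \emph{even} if $\ip{L,\beta}=2\ZZ$. This happens exactly when $L=Q^\vee$ and $\beta$ is a long root of type $C_n$, $n\geq1$. If $\theta$ is not even, then $s_0$ is conjugate to $s_\theta$.

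\subsection{The Bernstein presentation}
For the rest of this section, $\KK$ is a field, $a_i=1$, and $b_i=q_i=v_i^{-2}\ne0$. We choose $v_i=v_j$ whenever $q_i=q_j$. For $\beta\in\clW\alpha_i$ with $i\in\clI$, put $v_\beta:=v_i$ and $q_\beta:=q_i$. Put $v_\beta^*:=v_0$ if $\beta$ is even, and $v_\beta^*:=v_\beta$ otherwise. Finally let $\kappa_\beta:=(v_\beta v_\beta^*)^{-1}$. We abbreviate the subscript $\alpha_i$ to $i$.

We recall some standard facts from \cite[Section~3]{Lus} and \cite[Sections~3.2 and~4.2]{Mac}. Let $N_i:=v_iT_i$, so that $N_i^{-1}=v_iT_i'$. There are elements $Y^\lambda\in H$, $\lambda\in L$, with $Y^\lambda Y^\nu=Y^{\lambda+\nu}$, such that for a reduced expression $t_\lambda=s_{i_1}\cdots s_{i_r}\omega$ one has
\begin{equation}\label{eq.Y}
Y^\lambda=N_{i_1}^{\pm1}\cdots N_{i_r}^{\pm1}\omega.
\end{equation}
All the signs are $+$ when $\lambda$ is dominant. The products $Y^\lambda N_w$ with $w\in\clW$ form a basis of $H$, and so do the $N_wY^\lambda$. The ring $\KK[Y]^{\clW}$ is central. For $i\in\clI$,
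\begin{equation}\label{eq.bern}
Y^\lambda N_i-N_iY^{s_i\lambda}=B_i\,(Y^\lambda-Y^{s_i\lambda}),\qquad
B_i:=\frac{v_i-v_i^{-1}+(v_i^*-v_i^{*-1})Y^{-\alpha_i^\vee}}{1-Y^{-2\alpha_i^\vee}}.
\end{equation}
When $v_i^*=v_i$ we always use the reduced form $B_i=(v_i-v_i^{-1})/(1-Y^{-\alpha_i^\vee})$.

Modules are finite-dimensional right modules. We write $U_\mu$ for the generalized weight space of $U$ attached to a character $\mu$ of $L$. The \emph{intertwiner} $\tau_i:=N_i-B_i$ is defined on $U_\mu$ when the denominator of $B_i$ does not vanish at $\mu$. It satisfies $Y^\lambda\tau_i=\tau_iY^{s_i\lambda}$, so it maps $U_\mu$ to $U_{\mu\circ s_i}$. With $Z=Y^{\alpha_i^\vee}$, the quadratic relation gives
\begin{equation}\label{eq.tau}
\tau_i^2=\frac{(1-\kappa_iZ)(1-\kappa_i^{-1}Z)}{(1-Z)^2}\cdot\frac{(1+Zv_i/v_i^*)(1+Zv_i^*/v_i)}{(1+Z)^2},
\end{equation}
where the second fraction is $1$ if $v_i^*=v_i$.

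\subsection{Principal series}
Let $M(\mu):=\mu\otimes_{\KK[Y]}H$. Define characters of $L$ by
\[
\chi(\lambda):=\prod_{\beta>0}\kappa_\beta^{\ip{\lambda,\beta}/2},\qquad\chi_x(\lambda):=\chi(x\lambda)\quad(x\in\clW),
\]
where $\kappa_\beta^{1/2}$ means $v_\beta^{-1}$ if $\beta$ is not even. Then $\chi(\alpha_i^\vee)=\kappa_i$ and $\chi_{w_0}=\chi^{-1}$. Let $\lambda^-$ be the antidominant conjugate of $\lambda$. Counting the walls crossed by a reduced expression of $t_\lambda$ gives
\begin{equation}\label{eq.count}
v_{i_1}\cdots v_{i_r}=\chi(\lambda^-).
\end{equation}
The next lemma extends \cite[Lemma~7.5]{HST}, with the same idea.

\begin{lemma}\label{lem.ps}
The vector $w_0$ is a $Y$-eigenvector, and it yields an isomorphism $M(\chi_{w_0})\cong V$. Moreover, $x.Y^\lambda-\chi_x(\lambda)\,x$ is a combination of elements longer than $x$.
\end{lemma}

\begin{proof}
Let $\lambda$ be dominant. An affine root which is positive on the fundamental alcove and negative on its translate by $\lambda$ has negative linear part. Hence $w_0s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}>0$ for each $l$ in~\eqref{eq.Y}. By~\eqref{eq.T} and~\eqref{eq.count}, $w_0.Y^\lambda=\chi_{w_0}(\lambda)w_0$, and this extends to all $\lambda$.

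For $w\in\clW$, the vector $w_0.N_w$ is a nonzero multiple of $w_0w$ plus longer elements. So these vectors form a basis of $V$. The last claim holds because, by~\eqref{eq.bern}, $N_wY^\lambda-Y^{w\lambda}N_w$ is a left $\KK[Y]$-combination of the $N_u$ with $\ell(u)<\ell(w)$.
\end{proof}

\section{The criterion for surjectivity}\label{sec.main}

Take for a moment generic parameters $a_i=1$, $b_i=q_i$. For a positive root $\beta$ with $\beta^\vee=\sum m_i\alpha_i^\vee$, let
\[
z_\beta:=\kappa_\beta^{-1}\chi(\beta^\vee)=\kappa_\beta^{-1}\prod_i\kappa_i^{m_i}.
\]
This is a monomial in the $q_i$ with nonnegative integer exponents, and it equals $1$ exactly when $\beta$ is simple. Indeed, the support of $\beta$ contains a simple root conjugate to $\beta$. When even roots exist, $m_n$ is $1$ for even $\beta$, and is $0$ or $2$ otherwise. Define
\[
\begin{array}{lll}
\beta\text{ not even:}&d_\beta:=1-q_\beta z_\beta,&c_\beta:=(1-z_\beta)(1-q_\beta^2z_\beta);\\[3pt]
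\beta\text{ even:}&d_\beta:=1-q_0q_nz_\beta^2,&c_\beta:=(1-z_\beta)(1-q_0q_nz_\beta)(1+q_0z_\beta)(1+q_nz_\beta).
\end{array}
\]
By~\eqref{eq.tau}, $\tau_i^2$ takes the value $c_\beta/d_\beta^2$ at $\chi_x$ when $x\alpha_i=\pm\beta$. Set
\[
\Delta(q):=\prod_{\beta>0}d_\beta\prod_{\substack{\beta>0\\ \beta\text{ not simple}}}c_\beta.
\]
This is a product of binomials $1\pm q^{\mathbf m}$ with $\mathbf m\ne0$. Let $\Delta(a,b)$ be obtained by replacing each of them with $a^{\mathbf m}\pm b^{\mathbf m}$.

\begin{theorem}\label{thm.main}
Let $\KK$ be any commutative ring, and let $L$, $a_i$, $b_i$ be arbitrary. Then $\cl:H\to\HW$ is surjective if and only if $\Delta(a,b)$ is invertible in $\KK$.
\end{theorem}

\begin{proof}
We rely on Propositions~\ref{prop.onto} and~\ref{prop.notonto} below. Since $\Delta(0)=1$, the former shows that $\dim\HW=D$ over every field.

Suppose first that $\KK$ is a field, which we may take algebraically closed. Let $\Delta(a,b)\ne0$. The monomial in $d_\theta$ involves every parameter, so either all the $a_i$ or all the $b_i$ are nonzero. We have $\Delta(a,b)=\pm\Delta(b,a)$. By Remark~\ref{rem.sym} and rescaling, we may therefore assume $a_i=1$, and Proposition~\ref{prop.onto} gives surjectivity.

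Let now $\Delta(a,b)=0$. If no parameter vanishes, rescale and apply Proposition~\ref{prop.notonto}. Such points are Zariski dense in the hypersurface $\Delta=0$, because no variable divides $\Delta(a,b)$. Surjectivity means that some $D$ words in the generators have independent images, which is an open condition. Hence it fails on the whole hypersurface.

Finally, as $\dim\HW$ is the same over all fields, the algebra $\HW$ over $\ZZ$ is a direct summand of $\End(\ZZ\clW)$. Over any ring, the cokernel of $\cl$ is thus finitely generated and compatible with base change. By Nakayama's lemma it vanishes if and only if it does so modulo each maximal ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.equal}]
Let $m$ be the height of $\beta^\vee$, so that $z_\beta=q^{m-1}$. All values $m=1,\dots,h-1$ occur. If $\beta$ is not even, then $d_\beta=1-q^m$ and $c_\beta=(1-q^{m-1})(1-q^{m+1})$. If $\beta$ is even, then $d_\beta$ has an extra factor $1+q^m$ and $c_\beta$ has an extra factor $(1+q^m)^2$, with $m\le n=h/2$. So $\Delta(q)\neq0$ whenever $q^k\ne1$ for all $k\le h$. Conversely, $1-q^k$ divides some $d_\beta$ for $k<h$. The factor $1-q^h$ comes from the highest coroot if $n\ge2$, and from $d_{\alpha_1}$ if $n=1$.
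\end{proof}

The same computation shows that Theorem~\ref{thm.equal} holds for the extended algebras, except in type $\widetilde A_1$, where only $q=1$ is then excluded.

\begin{example}
Take $L=Q^\vee$ and $a_i=1$ over a field. In type $\widetilde A_1$, $\cl$ is surjective if and only if $q_0q_1\ne1$. In type $\widetilde C_n$ with $n\ge3$ and $q_1=\dots=q_{n-1}=q$, it is surjective if and only if
\[
q^m\ne1\ \ (1\le m\le n),\quad q_0q_nq^m\ne1\ \ (0\le m\le2n-2),\quad q_0q^m,\,q_nq^m\ne-1\ \ (1\le m<n).
\]
For $n=2$, the condition $q^2\ne1$ is dropped. In type $\widetilde G_2$, with parameter $q$ for long roots and $r$ for short roots, the conditions are $q\ne1$, and $q^mr\ne1$ and $q^3r^m\ne1$ for $0\le m\le3$.
\end{example}

\section{Integral diagonalization and surjectivity}\label{sec.onto}

In this section and the next, $\KK$ is an algebraically closed field, $a_i=1$, and $b_i=q_i$.

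\begin{proposition}\label{prop.onto}
If $\Delta(q)\ne0$, then $\cl$ is surjective. The $q_i$ are allowed to vanish. Moreover, $V$ has a basis $(F_x)_{x\in\clW}$ in which $\HW$ is spanned by the matrix units $F_x\mapsto F_y$ with $\Asc(x)\subset\Asc(y)$.
\end{proposition}

In particular, over any field the $S_J$ are the simple $\HW$-modules, and
\begin{equation}\label{eq.blocks}
\HW\cong\bigoplus_{J\subset J'}\Hom(S_J,S_{J'}),
\end{equation}
as found in~\cite{HT} over $\mathbb C$. We begin with the eigenvectors of \cite[Section~7]{HST}, indexed here by their shortest term.

\begin{lemma}\label{lem.eigen}
Suppose that all the $q_i$ and $d_\beta$ are nonzero. Then $V$ has a basis of $Y$-eigenvectors $F_x$ of weight $\chi_x$, with $F_x-x$ a combination of elements longer than $x$. For $i\in\clI$ and $\beta=x\alpha_i>0$,
\begin{equation}\label{eq.semi}
F_x.T_i\in\frac{c_\beta}{d_\beta^2}\,F_{xs_i}+\KK F_x,\qquad F_{xs_i}.T_i\in q_iF_x+\KK F_{xs_i}.
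\end{equation}
\end{lemma}

\begin{proof}
For generic parameters the $\chi_x$ are distinct, so the $F_x$ exist and are unique by Lemma~\ref{lem.ps}. Comparing shortest terms gives $F_x=v_i\,F_{xs_i}.\tau_i$. Then~\eqref{eq.semi} follows from $T_i=v_i^{-1}(\tau_i+B_i)$ and~\eqref{eq.tau}. Starting from $F_{w_0}=w_0$, this recursion only inverts the $v_i$ and the $d_\beta$. So the $F_x$ and their relations can be specialized.
\end{proof}

When some $q_i$ vanishes, $Y^\lambda$ is undefined. However, the element
\[
\Theta_\lambda:=\chi(\lambda^-)^{-1}Y^\lambda
\]
is a product of $T_i$'s, $T_i'$'s and an element of $\Omega$, by~\eqref{eq.Y} and~\eqref{eq.count}. It is therefore defined over $\ZZ[q]$. For generic parameters, its eigenvalue on $F_x$ is $\eta(x\lambda)$, where
\[
\eta(\lambda):=\kappa^{\lambda-\lambda^-},\qquad\kappa^{\sum m_i\alpha_i^\vee}:=\prod_i\kappa_i^{m_i}.
\]
Being a diagonal entry of $\cl(\Theta_\lambda)$, the monomial $\eta(\lambda)$ lies in $\ZZ[q]$. To specialize the individual $\kappa_i$, fix a square root of $q_0q_n$ in $\KK$ when there are even roots.

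\begin{lemma}\label{lem.sep}
Suppose $\Delta(q)\ne0$ in $\KK$. If $u\in\clW$ satisfies $\eta(u\lambda)=\eta(\lambda)$ in $\KK$ for all $\lambda\in L$, then $u=1$.
\end{lemma}

\begin{proof}
Let $C:=\{i\in\clI\mid\kappa_i\ne0\}$. Since $\kappa_i$ depends only on the length of $\alpha_i$, the set $C$ is empty or connected in the Dynkin diagram. For antidominant $\lambda$, the hypothesis reads $\kappa^{u\lambda-\lambda}=1$. If $\lambda$ is also regular, the support of $u\lambda-\lambda$ is the set of letters in a reduced word for $u$. Hence $u\in\clW_C$. So $\lambda\mapsto\kappa^{u\lambda-\lambda}$ is a well-defined character of $L$. It is trivial, because antidominant elements generate $L$.

Let $i\in C$, and let $\beta=\pm u\alpha_i$ be positive. Then $\kappa^{\beta^\vee}=\kappa_\beta^{\pm1}$. So $z_\beta=1$ or $\kappa_\beta^2z_\beta=1$, and in both cases $c_\beta=0$. As $\Delta(q)\neq0$, the root $\beta$ is simple. Since $u$ preserves angles, the sign $\pm$ is the same for adjacent indices, hence for all $i\in C$.

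Suppose $u\ne1$. Then the sign is $-$, so $\kappa_i^2=1$ for all $i\in C$. From $d_{\alpha_i}\ne0$ we deduce that $\alpha_i$ is not even and $\kappa_i=-1\ne1$. If $C$ contains adjacent indices $i$ and $j$, the root $\beta$ with $\beta^\vee=\alpha_i^\vee+\alpha_j^\vee$ has $d_\beta=0$, a contradiction. If $C=\{i\}$, then $u=s_i$. Choosing $\lambda$ with $\ip{\lambda,\alpha_i}=1$ gives $\kappa_i=1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.onto}]
Let $\mathcal R$ be the localization of $\ZZ[q]$ at the kernel of its map to $\KK$. For $x\ne y$, Lemma~\ref{lem.sep} provides $\lambda_{xy}$ such that $\eta(x\lambda_{xy})-\eta(y\lambda_{xy})$ is a unit of $\mathcal R$. The operator
\[
p_x:=\prod_{y\ne x}\frac{\cl(\Theta_{\lambda_{xy}})-\eta(y\lambda_{xy})}{\eta(x\lambda_{xy})-\eta(y\lambda_{xy})}
\]
is the projection onto the generic eigenvector $F_x$, and it lies in the image of the Hecke algebra over $\mathcal R$. So $F_x=x.p_x$ has coefficients in $\mathcal R$. Specializing to $\KK$, we obtain a unitriangular basis $(F_x)$ satisfying~\eqref{eq.semi}, whose coordinate projections $p_x$ lie in $\mathcal A:=\cl(H)$.

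The space $V_J$ is stable under $p_x$. If $J\subset\Asc(x)$, then $\epsilon_Jx$ is $x$ plus longer elements, so $F_x=(\epsilon_Jx).p_x\in V_J$. By dimension, these $F_x$ form a basis of $V_J$.

Fix $x$ and let $J=\Asc(x)$. Let $x_J$ be the product of the longest element of $\clW_J$ by $w_0$. Among the $y$ with $J\subset\Asc(y)$, it is the maximum in the right weak order. An increasing gallery from $x$ to $x_J$ crosses only walls of non-simple roots $\beta$, since $\Asc(x_J)=J$. For these $c_\beta\ne0$. So~\eqref{eq.semi} and the projections give $F_{x_J}\in F_x.\mathcal A$.

Now $F_{x_J}$ lies in $V_J$ and equals $x_J$ plus longer elements. Therefore $F_{x_J}=\epsilon_Jx_J$. By Lemma~\ref{lem.cyclic},
\[
V_J\subset F_x.\mathcal A\subset F_x.\HW\subset V_J.
\]
Thus $p_x\mathcal A=p_x\HW$ is spanned by the matrix units $F_x\mapsto F_y$ with $J\subset\Asc(y)$. Summing over $x$ concludes the proof.
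\end{proof}

\section{Obstructions to surjectivity}\label{sec.notonto}

\begin{proposition}\label{prop.notonto}
If all the $q_i$ are nonzero and $\Delta(q)=0$, then $\cl$ is not surjective.
\end{proposition}

\begin{proof}
\emph{Case 1: some $d_\beta$ vanishes.} Then $\chi(\beta^\vee)=1$, or $\beta$ is even and $\chi(\beta^\vee)=-1$. Either way $\chi\circ s_\beta=\chi$. By Lemma~\ref{lem.ps}, the weight $\chi_{w_0}$ has multiplicity at least $2$ in $V$. The vectors whose coefficients sum to $0$ form a submodule $V'$ of codimension $1$. So $V'$ contains an eigenvector of weight $\chi_{w_0}$. Since $V\cong M(\chi_{w_0})$, there is an $H$-morphism $\phi:V\to V'$ with $\phi(w_0)\ne0$. If $\cl$ were surjective, $\phi$ would commute with $\pi_{w_0}$, which kills $V'$. This would give
\[
\phi(w_0)=\phi(w_0.\pi_{w_0})=\phi(w_0).\pi_{w_0}=0.
\]

\emph{Case 2: no $d_\beta$ vanishes.} Then $c_\gamma=0$ for some non-simple positive root $\gamma$. Use the basis of Lemma~\ref{lem.eigen}. The algebra $H$ is generated by the $Y^\lambda$ and $T_1,\dots,T_n$. So~\eqref{eq.semi} shows that
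\begin{equation}\label{eq.sub}
\operatorname{span}\{F_x\mid x\in X_\beta\}\ \text{ is an $H$-submodule whenever }c_\beta=0.
\end{equation}
This applies to the simple roots and to $\gamma$. Hence $\dim\cl(H)$ is at most the number of pairs $(x,y)$ such that $\Asc(x)\subset\Asc(y)$ and such that $x\in X_\gamma$ implies $y\in X_\gamma$. A pair $(x,xs_i)$ with $x\alpha_i=\gamma$ satisfies the first condition and not the second. Thus $\dim\cl(H)<D$.
\end{proof}

\section{Simple modules and other quotient maps at roots of unity}\label{sec.beyond}

Here $\KK$ is algebraically closed, $n\ge2$, $L=Q^\vee$, $a_i=1$, and $b_i=q_i\ne0$. We keep unequal parameters, as they are needed for Theorem~\ref{thm.beyond}(2). Let $\clW_\chi$ be the stabilizer of $\chi$, and put
\[
P:=\{\gamma\in\Phi\mid\chi(\gamma^\vee)=\kappa_\gamma\}.
\]
This set contains the simple roots and is stable under $\clW_\chi$. By Lemma~\ref{lem.ps}, the weights of $V_J$ are the $\chi_x$ with $J\subset\Asc(x)$. Hence those of $S_J$ are the $\chi_x$ with $\Asc(x)=J$, counted with multiplicity.

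We shall deform over the discrete valuation ring $\OO:=\KK[\zeta]_{(\zeta-1)}$. By the Brauer--Nesbitt principle, the composition factors of the reduction of a lattice at $\zeta=1$ depend only on those of its generic fiber.

For example, $M(\mu)$ and $M(\mu\circ w)$ have the same composition factors, over any field (cf.~\cite{Rog}). To see this, multiply $\mu$ by $\zeta^{\ip{\cdot,\xi}}$ for a regular $\xi$ in the root lattice. The weights become distinct and all intertwiners become invertible. So the two deformed modules are simple and isomorphic.

\subsection{Half-spaces and angles}

\begin{proposition}\label{prop.stab}
Suppose that the $S_J$ are simple and pairwise non-isomorphic as $H$-modules. Then $\clW_\chi$ is trivial, or is generated by one reflection $s_\beta$, where $\beta$ is proportional to a fundamental weight.
\end{proposition}

Let $\gamma\in P$, and write $\gamma=x\alpha_j$ with $j\in\clI$. The character $N_i\mapsto-v_i^{-1}$ of $H$ restricts to $\chi$ on $\KK[Y]$, and $\chi_x/\chi$ is trivial on $\alpha_j^\vee$. By~\eqref{eq.bern}, $\chi_x$ therefore extends to a character of the subalgebra generated by $\KK[Y]$ and $N_j$, with $N_j\mapsto-v_j^{-1}$. Let $M(x,j)$ be the induced $H$-module. It is a quotient of $M(\chi_x)$, with a basis indexed by the $w$ such that $s_jw>w$. Its weights are the $\chi_{xw}$, that is, the $\chi_y$ with $y\in X_\gamma$.

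\begin{lemma}\label{lem.angle}
Suppose that no composition factor of $V$ is repeated. Then the composition factors of $M(x,j)$ form a subset $\Fac_\gamma$ of those of $V$, which depends only on the $\clW_\chi$-orbit of $\gamma$. If $\gamma,\gamma'\in P$ lie in different orbits, then
\[
\sum_{S\in\Fac_\gamma\cap\Fac_{\gamma'}}\dim S=|X_\gamma\cap X_{\gamma'}|=|\clW|\,\frac{\pi-\angle(\gamma,\gamma')}{2\pi}.
\]
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'\in P$ be equal or in different orbits. If they have the same length, let $E$ be the space of vectors $\xi$ with $\ip{\gamma^\vee,\xi}=\ip{\gamma'^\vee,\xi}$. Otherwise let $E$ be the whole space. Choose $\xi\in E$ in the root lattice such that every element of $\clW$ fixing $\xi$ fixes $E$ pointwise. Choose integers $e_i$, $i\in I$, depending only on the length of $\alpha_i$, with value $\ip{\gamma^\vee,\xi}$ on the length of $\gamma$ and $\ip{\gamma'^\vee,\xi}$ on that of $\gamma'$. Deform the parameters and the character by
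\[
\tilde v_i:=v_i\zeta^{-e_i},\qquad\tilde\chi(\lambda):=\chi(\lambda)\,\zeta^{2\ip{\lambda,\xi}}.
\]
Then $\tilde\chi(\gamma^\vee)=\tilde\kappa_\gamma$, and likewise for $\gamma'$. So the induced modules attached to $\gamma$ and $\gamma'$ deform as well.

A nontrivial element fixing $\tilde\chi$ would lie in $\clW_\chi$ and fix $E$ pointwise. It would be the reflection exchanging $\gamma$ and $\gamma'\neq\gamma$, which is excluded. So $M(\tilde\chi)$ has $|\clW|$ distinct weights, and its composition factors $U_1,\dots,U_r$ partition them. The deformation of $M(x,j)$ has as factors exactly those $U_l$ whose weights are indexed by elements of $X_\gamma$. The same holds for $\gamma'$. As $V$ has no repeated factor, the reductions of the $U_l$ partition the set of factors of $V$.

Taking $\gamma'=\gamma$ shows that $\Fac_\gamma$ does not depend on $(x,j)$. Since $M(ux,j)=M(x,j)$ for $u\in\clW_\chi$, it depends only on the orbit. Taking different orbits gives the first equality. The second holds because all chambers have the same solid angle.
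\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.stab}]
Let $i\in\clI$ and $x=s_iw_0$, and let $j$ be such that $x\alpha_j=\alpha_i$. The vector $x-w_0\in V_{\{i\}}$ is a $Y$-eigenvector of weight $\chi_x$, by Lemma~\ref{lem.ps} and the stability of $V_{\{i\}}$. By~\eqref{eq.VJ}, $N_j$ acts on it by $-v_j^{-1}$. Lemma~\ref{lem.cyclic} and a comparison of dimensions give $V_{\{i\}}\cong M(x,j)$. So $\Fac_{\alpha_i}=\{S_J\mid i\in J\}$. These sets are distinct, hence the simple roots lie in distinct $\clW_\chi$-orbits.

Let $u\in\clW_\chi$. Lemma~\ref{lem.angle} now gives $(u\alpha_i,\alpha_j)=(\alpha_i,\alpha_j)$ for all $i\ne j$. Therefore $u\alpha_i=\alpha_i+m_i\varpi_i$ with $m_i$ real, where the $\varpi_i$ are the fundamental weights. As $u$ is an isometry, $m_im_j(\varpi_i,\varpi_j)=0$ for $i\ne j$. In an irreducible root system $(\varpi_i,\varpi_j)>0$, so at most one $m_i$ is nonzero. Thus $u$ is the identity or the reflection along some $\varpi_i$. Finally, a group whose nontrivial elements all have determinant $-1$ has order at most $2$.
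\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm.beyond}]
(1) Here $\chi(\lambda)=q^{\height\lambda}$. Suppose that the $S_J$ are simple and distinct, so that $V$ has length $2^n$.

Assume $k=h$, and extend the action on $V$ to the algebra attached to the coweight lattice. There are then no even roots, and no $d_\beta$ vanishes. So~\eqref{eq.sub} applies to the simple roots and to the root whose coroot is highest. These $n+1$ walls cut out more than $2^n$ regions. Hence $V$ has length greater than $2^n$, a contradiction.

So $k<h$, and there is a root $\beta$ with $\height\beta^\vee=k$. By Proposition~\ref{prop.stab}, $\clW_\chi=\{1,s_\beta\}$ and $\beta$ is a positive multiple of a fundamental weight. This excludes $k=1$. For $k=2$, every $T_i$ acts by $1$ on both $S_\emptyset$ and $S_{\clI}$. Hence $k\ge3$.

Assume $k\le h-2$. Then some $\gamma^\vee=\beta^\vee+\alpha_i^\vee$ is a coroot, and $\gamma\in P$. We have $\ip{\gamma^\vee,\beta}\ge2$, so $s_\beta\gamma^\vee$ has height at most $1-k\le-2$. Thus none of $\pm\gamma$, $\pm s_\beta\gamma$ is simple, and $s_\beta\gamma\ne\pm\gamma$. Write $\gamma=x\alpha_j$. The weight $\chi_x$ is indexed by $x$ and $s_\beta x$, and $\chi_{xs_j}$ by $xs_j$ and $s_\beta xs_j$. The step from $x$ to $xs_j$ crosses the wall of $\gamma$, and the step from $s_\beta x$ to $s_\beta xs_j$ crosses that of $s_\beta\gamma$. So the two weights have equal multiplicities in every $S_J$, but different multiplicities in $M(x,j)$. This is impossible, since the factors of $M(x,j)$ are among the $S_J$.

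Therefore $k=h-1$ and $\beta^\vee$ is the highest coroot. In type $A_n$ it is not proportional to a fundamental coweight.

(2) Consider any surjection $\mathrm H(W)(q)\to\HW$. Pulling back the simple modules gives $2^n$ distinct simple modules of total dimension $|\clW|$. One of them is a character $\psi$, with $\psi(T_i)\in\{1,-q\}$ constant on conjugacy classes. Replace $T_i$ by $T_i/\psi(T_i)$. This identifies our algebra with the algebra $H$ for some parameters $q_i\in\{q,q^{-1}\}$, and $\psi$ with the module $S_\emptyset$ for these parameters.

By~\eqref{eq.blocks}, the center of $\HW$ is $\KK$. So $\KK[Y]^{\clW}$ acts on all $2^n$ modules by the same character, and their weights lie in the orbit of $\chi$. Each of them is thus a quotient of some $M(\chi_x)$, hence a factor of $V$. By dimension, $V$ has exactly these factors, each once. So the $2^n$ subquotients $S_J$ of $V$ are simple and distinct.

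If the $q_i$ are all equal, part (1) applies. Otherwise $k\ge3$. In type $\widetilde C_n$, having $q_0\ne q_n$ would give $d_{\alpha_n}=0$ and $s_n\in\clW_\chi$, against Proposition~\ref{prop.stab}. So long and short roots carry mutually inverse parameters. Take adjacent $\alpha_i,\alpha_j$ of different lengths, and let $\beta^\vee=\alpha_i^\vee+\alpha_j^\vee$. Then $\chi(\beta^\vee)=1$, so $\beta$ is dominant by Proposition~\ref{prop.stab}. This happens only in type $C_2$, where $h=4$ and hence $k\in\{3,4\}$.
\end{proof}

\subsection{The exceptional cases}
We treat the two remaining situations together. In both, $q\ne\pm1$ and $v_i^*=v_i$ for all $i$. Moreover, there are a positive root $\beta$ and an index $m\in\clI$ such that:
\begin{itemize}
\item[(a)] $\chi(\gamma^\vee)=1$ if and only if $\gamma=\pm\beta$;
\item[(b)] $\ip{\alpha_i^\vee,\beta}=0$ for $i\in\clI\setminus\{m\}$, and $e:=\ip{\alpha_m^\vee,\beta}>0$ is nonzero in $\KK$;
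\item[(c)] $P=\{\alpha_1,\dots,\alpha_n,\alpha_m'\}$, where $\alpha_m':=s_\beta\alpha_m$.
\end{itemize}

The first situation is $k=h-1$ outside type $A$, with all $q_i=q$. Take for $\beta^\vee$ the highest coroot, so that $e=1$. The coroots of height $\equiv1$ modulo $h-1$ have height $1$ or $2-h$. The only one of height $2-h$ is $\alpha_m^\vee-\beta^\vee$.

The second is $k=4$ in type $\widetilde C_2$. Multiplying $T_0$ and $T_2$ by $-q^{-1}$, we pass to the parameters $(q_0,q_1,q_2)=(q^{-1},q,q^{-1})$. With $\alpha_1=\varepsilon_1-\varepsilon_2$ and $\alpha_2=2\varepsilon_2$, we get $\chi(\varepsilon_1)=1$ and $\chi(\varepsilon_2)=q^{-1}$. Then (a)--(c) hold with $\beta=2\varepsilon_1$, $m=1$, and $e=2$. The characteristic is not $2$, since $q$ has order $4$.

Any element of $\clW_\chi$ preserves $\{\pm\beta\}$ and $P$. If it fixes $\beta$, it preserves the set of $\gamma\in P$ with $(\gamma,\beta)\ge0$. This is the set of simple roots, so the element is trivial. Hence $\clW_\chi=\{1,s_\beta\}$, and all weights of $V$ have multiplicity $2$.

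The coroot of $-\alpha_m'$ is $e\beta^\vee-\alpha_m^\vee$. Its coefficient on $\alpha_m^\vee$ is $1$, and its other coefficients are positive because $\beta$ is dominant. So the unique linear relation among the elements of $P$ has positive coefficients. Consequently the set $P(x):=\{\gamma\in P\mid x\in X_\gamma\}$ takes all values except $\emptyset$ and $P$.

Say that $x$ has \emph{type} $(J,r)$ if $J=\Asc(x)\setminus\{m\}$ and $r=|P(x)\cap\{\alpha_m,\alpha_m'\}|$. The type is invariant under $s_\beta$, so it depends only on $\chi_x$. All types occur except $(\emptyset,0)$ and $(\clI\setminus\{m\},2)$. For $m\notin J$, the weight multiplicities are as follows, and vanish on all other types:
\begin{equation}\label{eq.table}
\begin{array}{c|ccc}
&(J,0)&(J,1)&(J,2)\\\hline
S_J&2&1&0\\
S_{J\cup\{m\}}&0&1&2
\end{array}
\end{equation}

A step across the wall of $\beta$ does not change $\chi_x$. A step across a wall outside $\pm P\cup\{\pm\beta\}$ has an invertible intertwiner, by~\eqref{eq.tau}. The chambers with a given $P(x)$ form a convex region, and $s_\beta$ exchanges the two regions of type $(J,1)$. Thus, in any module, weights of the same type have the same multiplicity.

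\begin{lemma}\label{lem.simple}
In both situations, the $S_J$ are simple and pairwise non-isomorphic $H$-modules.
\end{lemma}

\begin{proof}
They are distinguished by~\eqref{eq.table}. Let $S$ be $S_J$ or $S_{J\cup\{m\}}$, and accordingly let $r=0$ or $2$. If the type $(J,r)$ does not occur, then $S$ has a single type of weights, with multiplicity $1$, so $S$ is simple. Otherwise, let $U$ be a composition factor of $S$ having weights of type $(J,r)$.

The region of type $(J,r)$ is convex and stable under $s_\beta$. So it contains a chamber $x$ with $x\alpha_j=\beta$ for some $j\in\clI$. Put $\mu=\chi_x$. Then $\mu\circ s_j=\mu$, and $U_\mu\neq0$ is stable under $N_j$. Let $\gamma\in\{\alpha_m,\alpha_m'\}$ and $\lambda=x^{-1}\gamma^\vee$, so that $\ip{\lambda,\alpha_j}=\pm e$.

We claim that $Y^\lambda$ is not a scalar on $U_\mu$. If it were, the left side of~\eqref{eq.bern} would be $N_j(\mu(\lambda)-Y^{s_j\lambda})$, which is singular on $U_\mu$. But the right side has the single eigenvalue $\pm e\,(v_j-v_j^{-1})\mu(\lambda)\ne0$. This proves the claim, and in particular $\dim U_\mu=2$.

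Suppose that $U$ has no weight of type $(J,1)$. Take a minimal gallery from $x$ to a chamber of type $(J,1)$ in $X_\beta$. It does not cross the wall of $\beta$. It crosses exactly one wall of $P$, that of some $\gamma\in\{\alpha_m,\alpha_m'\}$, say from $y$ to $ys_l$. Then $\tau_l$, and hence $\tau_l^2$, vanishes on $U_{\chi_y}$. Since $q_l\ne q_l^{-1}$, only one factor of the numerator of~\eqref{eq.tau} is singular there, so that factor is zero. Thus $Y^{y^{-1}\gamma^\vee}$ is a scalar on $U_{\chi_y}$. Transporting back along the gallery by invertible intertwiners shows that $Y^{x^{-1}\gamma^\vee}$ is a scalar on $U_\mu$, against the claim.

So $U$ has all the weights of $S$ with full multiplicity, and $U=S$.
\end{proof}

By Theorem~\ref{thm.main}, $V$ itself cannot yield the quotient $\HW$. We use instead another lattice in its deformation.

\begin{lemma}\label{lem.lattice}
In both situations, there is an $H$-module $M$ such that the image of $H$ in $\End(M)$ is isomorphic to $\HW$.
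\end{lemma}

\begin{proof}
Deform the parameters to $\tilde q_i:=q_i\zeta^2$. Then $\Delta(\tilde q)\ne0$ in $\KK(\zeta)$, so $\cl$ is surjective over this field. Let
\[
\sigma:=\sum_{x\in\clW}\tilde q(x)^{-1}x,
\]
where $\tilde q(x)$ is the product of the parameters along a reduced word for $x$. By~\eqref{eq.T}, $\sigma.T_i=\sigma$ for $i\in\clI$. The sum of the coefficients of $\sigma$ is a polynomial in $\zeta^{-1}$ with constant term $1$. So $\sigma.\pi_{w_0}$ is a nonzero multiple of $w_0$, and $\sigma$ generates $\KK(\zeta)\clW$. Therefore $\Lambda:=\sigma.\OO[Y]\subset\OO\clW$ is a lattice stable under the Hecke algebra over $\OO$.

Let $M:=\Lambda/(\zeta-1)\Lambda$. Its composition factors are the $S_J$, each once. Intersecting $\Lambda$ with the generic $V_J$ and reducing gives a submodule of $M$ whose factors are the $S_{J'}$ with $J'\supset J$.

For $j\in\clI$, consider $\hat\tau_j:=\tau_j(1-Y^{-\alpha_j^\vee})\in H$ and $g_j:=v_j^{-1}-v_jY^{-\alpha_j^\vee}$. In $M$, for $f\in\KK[Y]$, we have
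\[
\sigma.f\hat\tau_j=\sigma.\hat\tau_j\,s_j(f)=\sigma.s_j(f)\,g_j.
\]
Hence $M_{\chi_x}.\hat\tau_j=M_{\chi_{xs_j}}.g_j$. Now $g_j$ vanishes at $\chi_{xs_j}$ only if $x\alpha_j\in P$, and all weight spaces have dimension $2$. So $\hat\tau_j:M_{\chi_x}\to M_{\chi_{xs_j}}$ is bijective, unless the step leaves some $X_\gamma$ with $\gamma\in P$. If $P(x)\subset P(y)$, a minimal gallery from $x$ to $y$ has no such step. Consequently every submodule $U\subset M$ satisfies
\begin{equation}\label{eq.mono}
\dim U_{\chi_x}\le\dim U_{\chi_y}\qquad\text{whenever }P(x)\subset P(y).
\end{equation}

Let $\delta(J)\in\{0,1\}$ be the multiplicity of $S_J$ in $U$. For $m\notin J$, the multiplicities in $U$ of the types $(J,0)$, $(J,1)$, $(J,2)$ are
\[
2\delta(J),\qquad\delta(J)+\delta(J\cup\{m\}),\qquad2\delta(J\cup\{m\}).
\]
The middle type always occurs, and so does at least one of the others, as $n\ge2$. So~\eqref{eq.mono} gives $\delta(J)\le\delta(J\cup\{m\})$. Applied to the middle types, it also shows that $\delta(J)+\delta(J\cup\{m\})$ is nondecreasing in $J$. These two facts imply that $\delta$ is nondecreasing on all subsets of $\clI$.

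By Wedderburn's principal theorem, the image of $H$ in $\End(M)$ contains a copy of $\prod_J\End(S_J)$, over which $M=\bigoplus_JS_J$. The image is then a sum of blocks $\Hom(S_J,S_{J'})$. Such a block occurs exactly when $S_{J'}$ is a factor of the submodule generated by the summand $S_J$. We have shown that this is the case if and only if $J\subset J'$. We conclude by~\eqref{eq.blocks}.
\end{proof}

Lemmas~\ref{lem.simple} and~\ref{lem.lattice} complete the proof of Theorem~\ref{thm.beyond}.

\begin{remark}
For $n=1$, both properties in Theorem~\ref{thm.beyond} hold exactly when $q\ne-1$. Here $\HW$ is the algebra of triangular $2\times2$ matrices. At $q=-1$, the affine Hecke algebra has only one character. At $q=1\ne-1$, two non-commuting triangular involutions generate $\HW$. The other values are covered by Theorem~\ref{thm.equal}.
\end{remark}

We know when the image of $\cl$ is a proper subalgebra, but we have not described it in that case.

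\begin{problem}
Compute the dimension of $\cl(\mathrm H(W)(q))$ when $q$ has order $k\le h$.
\end{problem}

\end{document}
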